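\documentclass{amsart}
\usepackage{amssymb, amsmath}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\gen}{\operatorname{gen}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}

\begin{document}

\title[Counting representations of squares]{Counting representations of squares by ternary quadratic forms without local densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Oh proved that all forms in a genus of positive definite ternary quadratic forms satisfy the product formula of Cooper and Lam if and only if they all represent each square equally often, and they settled the conjecture of Cooper and Lam. We give an elementary proof of both results. A count of the vectors in the neighbors of a lattice, a descent on an index and a reflection take the place of the Minkowski-Siegel formula, local densities, theta series and the class linkage theorem. The same count handles all cases of class number two in the conjecture.
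\end{abstract}

\maketitle

\section{Introduction}

Let
$$
f(x_1,x_2,x_3)=\sum_{1\le i\le j\le 3}a_{ij}x_ix_j \qquad (a_{ij}\in\z)
$$
be a positive definite quadratic form, and let $r(k,f)$ be the number of $x\in\z^3$ with $f(x)=k$. Write $df$ for the determinant of the symmetric matrix of $f$, so that $4df$ is an integer. Call a prime {\it bad} if it divides $8df$, and {\it good} otherwise. When the matrix of $f$ is integral, the bad primes are those dividing $2df$. For a good prime $p$, put
$$
\chi_p=\left(\frac{-4df}{p}\right),\qquad
h_p(\lambda)=\frac{p^{\lambda+1}-1}{p-1}-\chi_p\,\frac{p^{\lambda}-1}{p-1}.
$$
Throughout, $n$ is a positive integer and $\lambda_p=\ord_p(n)$.

Extending a formula of Hurwitz for sums of three squares, Cooper and Lam \cite{cl} conjectured for $64$ forms $x^2+by^2+cz^2$ that there are functions $g_p$ with
\begin{equation}\label{product}
r(n^2,f)=\prod_{p\ \mathrm{bad}}g_p(\lambda_p)\prod_{p\ \mathrm{good}}h_p(\lambda_p)
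\end{equation}
for all $n$. They proved five cases, and further cases were proved by Guo, Peng and Qin \cite{gpq}, Ye \cite{ye} and H\"urlimann \cite{hu}. Since $h_p(0)=1$, formula \eqref{product} implies
\begin{equation}\label{regular}
r(n^2,f)=r(n_1^2,f)\prod_{p\ \mathrm{good}}h_p(\lambda_p),\qquad\text{where } n_1=\prod_{p\ \mathrm{bad}}p^{\lambda_p}.
\end{equation}

Kim and Oh \cite{ko} call a genus {\it indistinguishable by squares} if, for each $n$, the function $r(n^2,\cdot)$ is constant on it. Their main theorem says that this happens exactly when every form in the genus satisfies the formula of Cooper and Lam. One direction of their proof uses the Minkowski-Siegel formula and explicit local densities. The other uses the action of Hecke operators on theta series and the class linkage theorem of Hsia, J\"ochner and Shao \cite{hjs}. These tools remain the basis of the sequel \cite{ko2}. Kim and Oh also decided all $64$ cases of the conjecture, treating the forms of class number two by explicit bijections and auxiliary lattices.

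In this article we prove these results by direct counting. Condition \eqref{regular} says that $r(n^2,K)$ is the average of its values on the neighbors of the lattice $K$ (Lemma \ref{mean}). So a maximal value spreads along chains of neighbors. Class linkage joins two classes by a single step, which is more than is needed: a chain will do, and a short descent produces one (Lemma \ref{chain}). This proves both directions of the main theorem with the condition read as \eqref{regular}, as it is in \cite{ko}. A reflection then gives the factorization at the bad primes required by \eqref{product} (Lemma \ref{swap}). Finally, the count of neighbors works at every prime where the lattice is maximal. This reduces the cases of class number two to the values $r(1,\cdot)$ and $r(4,\cdot)$ and a few congruences modulo $4$ and $9$.

The idea of taking a class on which $r(n^2,\cdot)$ is largest comes from \cite{ko}. Neighbors and the descent on the index are due to Kneser \cite{kn}; see \cite{sp} for primes dividing the discriminant, and \cite{vo} for a survey. At good primes our count is Eichler's relation \cite{ei} between representation numbers and Anzahlmatrizen, which \cite{ko} quotes in its Hecke form. We prove what we need of these classical facts. The reflection in Lemma \ref{swap} is in the spirit of Gelfand's trick, and we do not know of an earlier use of it for this purpose.

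A {\it lattice} means a $\z$-lattice $L$ on a positive definite ternary space $(V,Q)$ over $\q$ with $Q(L)\subset\z$. The notation for forms is carried over to lattices. We put
$$
(x,y)=Q(x+y)-Q(x)-Q(y),\qquad R(k,L)=\{x\in L: Q(x)=k\}.
$$
The reflection in a vector $u$ is $\tau_u$, and $o(L)$ is the order of the isometry group $O(L)$. The genus $\gen(L)$ consists of the lattices $K$ on $V$ with $K_p\simeq L_p$ for all primes $p$. It is a union of finitely many classes $[K]$. For this and other basic facts on lattices, see \cite{om}.

\section{Neighbors and representations of squares}

A lattice $K$ is {\it maximal at $p$} if no lattice contains it with index $p$. This depends only on $K_p$, and each of the following conditions clearly implies it:
\begin{itemize}
\item[(M1)] $p^2\nmid 4dK$ (for instance, $p$ is good);
\item[(M2)] every $x\in K$ with $p^2\mid Q(x)$ lies in $pK$.
\end{itemize}
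Let $C=C_p(K)$ be the set of smooth points of the conic $Q=0$ modulo $p$. Thus $C$ consists of the lines in $K/pK$ spanned by vectors $w\in K$ with $p\mid Q(w)$ and $(w,K)\not\subset p\z$.

\begin{lem}\label{neighbor}
Let $K$ be maximal at $p$. There are lattices $K^\gamma\in\gen(K)$, $\gamma\in C$, contained in $p^{-1}K$ and equal to $K$ at all primes other than $p$, with the following properties.
\begin{itemize}
\item[(a)] A vector $x\in K$ lies in $K^\gamma$ if and only if it is orthogonal to $\gamma$ modulo $p$.
\item[(b)] A vector $x\in p^{-1}K\setminus K$ with $Q(x)\in\z$ lies in $K^\gamma$ for exactly one $\gamma$, namely the line spanned by $px$.
\end{itemize}
\end{lem}

\begin{proof}
Let $w$ span $\gamma$, and take $y\in K_p$ with $(w,y)=1$. By Hensel's lemma, $Q(w+sy)=Q(w)+s+Q(y)s^2$ has a root $s\in p\z_p$. Put $e_1=w+sy$, rescale $y$ by a unit so that $(e_1,y)=1$, and put $e_2=y-Q(y)e_1$. The hyperbolic plane $\z_pe_1+\z_pe_2$ splits off, so $K_p$ has a basis with
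\begin{equation}\label{basis}
Q(Xe_1+Ye_2+Ze_3)=XY+\delta Z^2.
\end{equation}
Let $K^\gamma$ have the basis $p^{-1}e_1,\,pe_2,\,e_3$ at $p$ and agree with $K$ elsewhere. This basis gives the same form \eqref{basis}, so $K^\gamma\in\gen(K)$.

Write $x=Xe_1+Ye_2+Ze_3$. If $x\in K$, then $x\in K^\gamma$ exactly when $p$ divides $Y=(x,e_1)$. This is (a). Now let $x$ be as in (b). If $x\in K^\gamma$, then $px$ spans $\gamma$. Conversely, if $px$ spans $\gamma$, then $\ord_p(X)=-1$ and $Y,Z\in\z_p$. Hence $Q(x)\in\z$ forces $p\mid Y$, and $x\in K^\gamma$. Finally, the line spanned by $px$ does belong to $C$, for otherwise $(x,K)\subset\z$, and $K+\z x$ would contradict maximality.
\end{proof}

We call the lattices $K^\gamma$ the {\it neighbors} of $K$ at $p$. For $x\in K$, let $t(x)$ be the number of $\gamma\in C$ orthogonal to $x$. The set $p^{-1}K\setminus K$ contains $r(p^2n^2,K)-r(n^2,K)$ vectors of norm $n^2$, so Lemma \ref{neighbor} gives
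\begin{equation}\label{count}
\sum_{\gamma\in C}r(n^2,K^\gamma)=r(p^2n^2,K)-r(n^2,K)+\sum_{x\in R(n^2,K)}t(x).
\end{equation}

Suppose that $p$ is good. Then $C$ is a nonsingular conic, so $|C|=p+1$, and for $x\in R(n^2,K)$ we have
\begin{equation}\label{tgood}
t(x)=\begin{cases}
1+\chi_p&\text{if } p\nmid n,\\
1&\text{if } p\mid n \text{ and } x\notin pK,\\
p+1&\text{if } x\in pK.
\end{cases}
\end{equation}
Indeed, in the first case $x^\perp\subset K/pK$ is a plane of determinant $dK$ up to squares, and in the second case it is the tangent to $C$ at $x$.

\begin{lem}\label{mean}
Let $p$ be a good prime and let $m$ be a positive integer prime to $p$. Then $r(p^{2\lambda}m^2,K)=h_p(\lambda)\,r(m^2,K)$ for all $\lambda\ge0$ if and only if
\begin{equation}\label{average}
r(n^2,K)=\frac1{p+1}\sum_{\gamma\in C_p(K)}r(n^2,K^\gamma)
\end{equation}
for $n=m,\,pm,\,p^2m,\dots$.
\end{lem}

\begin{proof}
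Put $a_\lambda=r(p^{2\lambda}m^2,K)$. By \eqref{count} and \eqref{tgood}, the sum in \eqref{average} is $a_1+\chi_pa_0$ for $n=m$, and $a_{\lambda+1}+pa_{\lambda-1}$ for $n=p^\lambda m$ with $\lambda\ge1$. So the equations \eqref{average} read
$$
a_1=(p+1-\chi_p)a_0,\qquad a_{\lambda+1}=(p+1)a_\lambda-pa_{\lambda-1}\quad(\lambda\ge1).
$$
For given $a_0$, their unique solution is $a_\lambda=h_p(\lambda)a_0$.
\end{proof}

\begin{lem}\label{chain}
Let $M\in\gen(K)$. Starting from $K$ and passing finitely many times to a neighbor at a good prime, one can reach a lattice isometric to $M$.
\end{lem}

\begin{proof}
For each bad $p$, choose $\sigma_p\in O(V_p)$ with $\sigma_pM_p=K_p$. Changing its sign if necessary, we may assume $\det\sigma_p=1$. Then $\sigma_p=\tau_{u_p}\tau_{v_p}$, because an isometry of a ternary space is a product of at most three reflections. Take $u,v\in V$ so close to $u_p,v_p$ that $\tau_u\tau_vM_p=K_p$ for each of the finitely many bad $p$. Replacing $M$ by $\tau_u\tau_vM$, we may assume that $M$ and $K$ agree at the bad primes.

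We now use induction on $[M:M\cap K]$, whose prime factors are all good. If it is $1$, then $M=K$, as $dM=dK$. Otherwise take $x\in M$ of prime order $p$ modulo $M\cap K$, and let $\gamma$ be spanned by $px$. The neighbor $K^\gamma$ contains $x$ by Lemma \ref{neighbor}(b). It contains $M\cap K$ by Lemma \ref{neighbor}(a), because $(px,M)\subset p\z$. Thus $[M:M\cap K^\gamma]<[M:M\cap K]$, and $K^\gamma$ still agrees with $M$ at the bad primes.
\end{proof}

The last two lemmas concern the bad primes. The first is needed only to pass from \eqref{regular} to \eqref{product}, and the second only for the forms of class number two.

\begin{lem}\label{swap}
Let $P$ be a nonempty finite set of primes, and let $N$ be the set of positive integers with all prime factors in $P$. Suppose that for each $n\in N$, the function $r(n^2,\cdot)$ has a constant value $\rho(n)$ on $\gen(L)$. Then there are functions $g_p$ such that $\rho(n)=\prod_{p\in P}g_p(\lambda_p)$ for all $n\in N$.
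\end{lem}

\begin{proof}
For $m,n\in N$, consider
$$
T(m,n)=\{(K,u,v)\in\gen(L)\times V\times V:\ Q(u)=Q(v)=1,\ \ mu,\,nv\in K\}.
$$
Count each $O(V)$-orbit in this set with weight the reciprocal of the order of a stabilizer. By the orbit-stabilizer theorem, the total is $\rho(m)\rho(n)\sum_{[K]}1/o(K)$.

Fix $p\in P$, and let $m',n'$ be obtained from $m,n$ by exchanging their $p$-parts. Given $(K,u,v)$, put $\tau=\tau_{u-v}$ if $u\ne v$, and $\tau=1$ if $u=v$. Then $\tau$ exchanges $u$ and $v$. Hence replacing $K_p$ by $\tau K_p$, while keeping $u$, $v$ and all other localizations of $K$, maps $T(m,n)$ to $T(m',n')$. This map commutes with $O(V)$, and the same rule defines its inverse. Therefore
$$
\rho(m)\rho(n)=\rho(m')\rho(n').
$$
If $\rho$ vanishes identically, take $g_p=0$. Otherwise fix $m$ with $\rho(m)\ne0$. Then $\rho(n)$ is $\rho(n')$ times the factor $\rho(m')/\rho(m)$, which depends only on $p$ and $\lambda_p$. Doing this for each $p\in P$ in turn changes $n$ into $m$. So $\rho(n)$ is the product of these factors and the constant $\rho(m)$, which we absorb into one of them.
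\end{proof}

\begin{lem}\label{maximal}
Suppose that $4dL$ is even and that $r(1,\cdot)$ is constant on $\gen(L)$. If $L$ is maximal at every prime factor of $n$, then $r(n^2,\cdot)$ is constant on $\gen(L)$.
\end{lem}

\begin{proof}
Let $L$ be maximal at $p$. We claim that for $K\in\gen(L)$ and $x\in R(n^2,K)$, the number $t(x)$ depends only on whether $p\mid n$ and whether $x\in pK$. For good $p$ this is \eqref{tgood}, and it is trivial if $C$ is empty. In the remaining case $p\mid 4dL$, so $p\mid\delta$ in \eqref{basis}, while $p^2\nmid\delta$ by maximality. Then $C$ consists of the $2p$ points $(1:0:z)$ and $(0:1:z)$. Hence $t(x)$ is $p$ times the number of coordinates among $X,Y$ that are divisible by $p$. From $XY+\delta Z^2=n^2$ we find that $t(x)=0,\ p,\ 2p$ in the three cases listed in \eqref{tgood}. This proves the claim.

The number $|C|$ does not depend on $K$, and $R(n^2,K)$ has $r(n^2/p^2,K)$ elements in $pK$ (none if $p\nmid n$). So by \eqref{count}, if $r(n^2,\cdot)$ and $r(n^2/p^2,\cdot)$ are constant on the genus, then so is $r(p^2n^2,\cdot)$. Induction completes the proof.
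\end{proof}

\section{The product formula for representations of squares}

We write $\ell_{b,c}$ for the lattice of the form $x^2+by^2+cz^2$. Here is the conjecture of Cooper and Lam, as it is formulated in \cite{ko}.

\begin{table}[ht]
\caption{The pairs of Cooper and Lam}\label{pairs}
\centering
\begin{tabular}{cl|cl}
\hline
$b$&$c$&$b$&$c$\\
\hline
1&1, 2, 3, 4, 5, 6, 8, 9, 12, 21, 24&9&9, 12, 21, 24\\
2&2, 3, 4, 5, 6, 8, 10, 13, 16, 22, 40, 70&10&30\\
3&3, 4, 5, 6, 9, 10, 12, 18, 21, 30, 45&12&12\\
4&4, 6, 8, 12, 24&16&24\\
5&5, 8, 10, 13, 25, 40&21&21\\
6&6, 9, 16, 18, 24&24&24\\
8&8, 10, 13, 16, 40&&\\
\hline
\end{tabular}
\end{table}

\begin{conj}\label{conj}
For each pair $(b,c)$ in Table \ref{pairs}, there are functions $g_p$ such that $\ell_{b,c}$ satisfies \eqref{product} for all $n$.
\end{conj}

We first prove the main theorem, \cite[Theorem 3.2]{ko}, with both readings of the condition of Cooper and Lam.

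\begin{thm}\label{main}
For any lattice $L$, the following are equivalent.
\begin{itemize}
\item[(i)] The genus of $L$ is indistinguishable by squares.
\item[(ii)] Every lattice in $\gen(L)$ satisfies \eqref{regular} for all $n$.
\item[(iii)] Every lattice in $\gen(L)$ satisfies a formula \eqref{product} for all $n$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{mean}, statement (ii) says that \eqref{average} holds for all $K\in\gen(L)$, all good $p$ and all $n$. A constant function equals its averages, so (i) implies (ii).

Assume (ii). Fix $n$, and choose $K\in\gen(L)$ with $r(n^2,K)$ as large as possible. By \eqref{average}, if a lattice attains this maximum, then so do all its neighbors at good primes. By Lemma \ref{chain}, every class in the genus attains it. This is (i).

We noted in the introduction that (iii) implies (ii). Conversely, if (ii) holds, then so does (i), and Lemma \ref{swap} with $P$ the set of bad primes factors the term $r(n_1^2,\cdot)$ in \eqref{regular}. This gives (iii).
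\end{proof}

To apply the theorem to Table \ref{pairs}, we need the classes in the genera concerned. We use the same numerical data as \cite{ko}; see the tables \cite{bi} and the enumeration \cite{kl} of all ternary genera with at most two classes. Of the $64$ lattices, $54$ have class number one. The other ten lie in nine genera of two classes each. These classes are $\ell_{b,c}$ and $x^2+q(y,z)$, where $q$ is as follows; the pair $(8,10)$ appears as the partner of $(2,40)$.
$$
\begin{array}{ll|ll}
(b,c)&q&(b,c)&q\\
\hline
(2,13)&5y^2+4yz+6z^2&(8,13)&5y^2+2yz+21z^2\\
(2,22)&6y^2+4yz+8z^2&(3,5)&2y^2+2yz+8z^2\\
(2,70)&8y^2+4yz+18z^2&(3,21)&6y^2+6yz+12z^2\\
(2,40)&8y^2+10z^2&(3,45)&12y^2+6yz+12z^2\\
(5,13)&2y^2+2yz+33z^2&&
\end{array}
$$
Each $q$ is reduced, so its minimum is its first coefficient. We read off the only two facts that we shall use:
\begin{equation}\label{data}
\begin{aligned}
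&r(1,\cdot)=2\ \text{ on all nine genera},\\
&r(4,\cdot)=2\ \text{ on } \gen(\ell_{2,c}) \text{ for } c=13,22,70.
\end{aligned}
\end{equation}

At a prime where a lattice is not maximal, we enlarge it in the manner of Watson \cite{wa}. Suppose that $L_p^+=\{x\in p^{-1}L_p: Q(x)\in\z_p\}$ is a $\z_p$-module. For $K\in\gen(L)$, let $K^+$ be obtained from $K$ by replacing $K_p$ with $K_p^+$. Then $r(p^2k,K)=r(k,K^+)$. Since $(\sigma L_p)^+=\sigma(L_p^+)$ for $\sigma\in O(V_p)$, the map $K\mapsto K^+$ sends $\gen(L)$ onto $\gen(L^+)$. Hence, for every integer $k$,
\begin{equation}\label{plus}
r(p^2k,\cdot)\text{ is constant on }\gen(L)\iff r(k,\cdot)\text{ is constant on }\gen(L^+).
\end{equation}
This applies in the six cases below. The third column gives the congruences modulo $p$ that are equivalent to $p^2\mid x^2+by^2+cz^2$.
$$
\begin{array}{llll}
(b,c)&p&\text{congruences}&\ell_{b,c}^+\\
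\hline
(2,13)&2&x\equiv y\equiv z&x^2+2y^2+4z^2+xz+2yz\\
(2,22)&2&x\equiv0,\ y\equiv z&x^2+2(y^2+yz+3z^2)\\
(2,70)&2&x\equiv0,\ y\equiv z&x^2+2(y^2+yz+9z^2)\\
(2,40)&2&x\equiv y\equiv0&\ell_{2,10}\\
(8,13)&2&x\equiv z\equiv0&\ell_{2,13}\\
(3,45)&3&x\equiv y\equiv0&\ell_{3,5}
\end{array}
$$

\begin{thm}\label{cases}
Let $(b,c)$ be a pair in Table \ref{pairs} other than $(3,5)$, $(3,21)$ and $(3,45)$. Then $\gen(\ell_{b,c})$ is indistinguishable by squares, and Conjecture \ref{conj} holds for $(b,c)$. For the three excluded pairs, $r(n^2,\cdot)$ is constant on the genus and a formula \eqref{product} holds when $n$ is restricted to odd integers, but no such formula holds for all $n$.
\end{thm}

\begin{proof}
Theorem \ref{main} covers class number one, so consider the nine genera above.

First let $n$ be odd. By (M1), the nine lattices $\ell_{b,c}$ are maximal at all odd primes, except possibly $\ell_{3,21}$ and $\ell_{3,45}$ at $3$. The form $x^2+3(y^2+7z^2)$ satisfies (M2) at $3$. So by \eqref{data} and Lemma \ref{maximal}, $r(n^2,\cdot)$ is constant on each genus, unless $(b,c)=(3,45)$ and $3\mid n$. That case follows from the case $(3,5)$ by \eqref{plus}.

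Next let $n$ be even and $b\ne3$. The lattice $\ell_{5,13}$ satisfies (M2) at $2$, so Lemma \ref{maximal} applies directly. For $c=13,22,70$, we have $4d\ell_{2,c}^+=2c$, and $\ell_{2,c}^+$ is maximal at every prime. This follows from (M2) at the prime $2$ when $c=22,70$, and from (M1) otherwise. By \eqref{data} and \eqref{plus}, $r(1,\cdot)$ is constant on $\gen(\ell_{2,c}^+)$. By Lemma \ref{maximal} so is $r(n^2/4,\cdot)$, and \eqref{plus} shows that $r(n^2,\cdot)$ is constant on $\gen(\ell_{2,c})$. Finally, \eqref{plus} reduces $(8,13)$ to $(2,13)$, and $(2,40)$ to $(2,10)$, which has class number one. Theorem \ref{main} now gives the first assertion.

For the excluded pairs and odd $n$, constancy gives \eqref{regular} by Lemma \ref{mean}. Then Lemma \ref{swap}, with $P$ the set of odd bad primes, gives \eqref{product}. On the other hand, $r(4,\ell_{3,c})=6$ in all three cases, and direct enumeration gives
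$$
r(14^2,\ell_{3,5})=r(14^2,\ell_{3,45})=38,\qquad r(10^2,\ell_{3,21})=26.
$$
Formula \eqref{regular} would require $6h_7(1)=54$ and $6h_5(1)=42$, respectively.
\end{proof}

\begin{exam}
The count \eqref{count} also gives the factors $g_p$. Suppose that $\gen(L)$ is indistinguishable by squares, that $p\mid 4dL$, and that $L$ is maximal at $p$. Put $a_\lambda=r(p^{2\lambda},L)$. If $C$ is empty, then $a_\lambda=a_0$. Otherwise the values of $t(x)$ in the proof of Lemma \ref{maximal} give $a_1=(2p+1)a_0$ and $a_{\lambda+1}=(p+1)a_\lambda-pa_{\lambda-1}$, so that
$$
a_\lambda=\frac{2p^{\lambda+1}-p-1}{p-1}\,a_0.
$$
The first alternative applies to $\ell_{2,22}^+$ at $2$, and the second to $\ell_{2,22}$ at $11$. Together with \eqref{data}, they yield
$$
r(n^2,\ell_{2,22})=\frac{2\,(11^{\lambda_{11}+1}-6)}{5}\prod_{p\nmid 22}\left(\frac{p^{\lambda_p+1}-1}{p-1}-\left(\frac{-11}{p}\right)\frac{p^{\lambda_p}-1}{p-1}\right).
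$$
\end{exam}

\end{document}
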